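\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[ruled]{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\V}{\mathcal{V}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\W}{\mathcal{W}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\dfr}{d_\mathrm{dF}}
\newcommand*{\ds}{d_*}
\newcommand*{\dmax}{d_*^{\,\max}}
\newcommand*{\opt}{\mathrm{opt}}
\newcommand*{\VC}{\mathrm{VC}}
\newcommand*{\CC}{\mathrm{CC}}
\newcommand*{\VG}{\mathrm{VG}}
\newcommand*{\AG}{\mathrm{AG}}
\newcommand*{\LG}{\mathrm{LG}}
\newcommand*{\VCG}{\mathrm{VCG}}
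\newcommand*{\ACG}{\mathrm{ACG}}
\DeclareMathOperator{\Or}{OR}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\diam}{diam}

\title{Tight Approximation Bounds for the\\ Upper Bound Fr\'echet Distance of Uncertain Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An uncertain curve is a sequence of regions (finite point sets, line segments, or disks), and a realisation takes one vertex from each region. The upper bound Fr\'echet distance of two uncertain curves is the largest Fr\'echet distance between their realisations. Buchin, Fan, L\"offler, Popov, Raichel, and Roeloffzen showed that it is NP-hard to compute. We determine, up to a constant factor, how well it can be approximated.

We prove that no constant-factor approximation exists unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm achieves a factor of $o(\log n/\log\log n)$ on curves with $n$ vertices. Both results hold for the discrete and the continuous distance, for each of the three types of regions, and with one precise curve. For point sets and segments they hold in one dimension.

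We match this with a deterministic polynomial-time $O(\log n/\log\log n)$-approximation for two uncertain curves in any constant dimension. The bounds also match for smaller factors: under ETH, the time needed for a factor $\alpha$ is $\exp(n^{\Theta(1/\alpha)})$, up to polynomial factors, from a large enough constant $\alpha$ up to the threshold.
\end{abstract}

\section{Introduction}
The vertices of a measured trajectory are often known only up to a region. When two such trajectories are compared, the guarantee one wants is that they are similar wherever the true vertices lie. The quantity that provides it is the \emph{upper bound Fr\'echet distance}, the maximum of the Fr\'echet distance over all placements of the vertices in their regions.

Ahn et al.~\cite{ahn} approximated this quantity for the discrete Fr\'echet distance and disks. Their factor is constant under assumptions on the input, for instance when all radii are comparable. Fan and Zhu~\cite{fanzhu} showed that the discrete problem is NP-hard for rectangles. Buchin et al.~\cite{source} proved NP-hardness for the discrete and the continuous distance, with finite point sets, line segments, or disks in the plane, and a later paper~\cite{oned} proved NP-hardness in one dimension. The reduction of~\cite{source} rules out approximation factors below $5/4$ in the discrete case and below $\sqrt5/2$ in the continuous case. We know of no earlier result that excludes a constant factor, and of no polynomial-time guarantee that holds for arbitrary inputs. In this paper we show that the best factor is $\Theta(\log n/\log\log n)$.

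\subsection{Previous Work}
\subparagraph*{Geometric computing under uncertainty:}
Maximising or minimising a geometric measure over points confined to regions is a well-studied theme; see L\"offler~\cite{loeffler}. For the Fr\'echet distance, the minimisation problem can be solved in polynomial time in the discrete case~\cite{ahn}, for finite regions~\cite{source}, and in one dimension~\cite{oned}, but it is NP-hard for segments in the plane~\cite{source}. The maximisation problem becomes polynomial when shortcuts are allowed~\cite{fanzhu}, and for finite regions when the alignment must stay in a Sakoe--Chiba band of constant width~\cite{source}.

\subparagraph*{Fr\'echet distance:}
For precise curves, near-quadratic algorithms are due to Alt and Godau~\cite{altgodau} and to Eiter and Mannila~\cite{eiter}. Under the Strong Exponential Time Hypothesis, strongly subquadratic time is impossible~\cite{bringmann}, even for approximation factors below~$3$~\cite{bos}. Constant factors can be achieved in strongly subquadratic time~\cite{chz} and, by recent work, in near-linear time~\cite{hwz}.

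\begin{table}[t]
\centering
\caption{Approximability of the upper bound Fr\'echet distance. The new results apply to the discrete and the continuous distance, and to point sets, segments, and disks.}
\label{tab:results}
\small
\begin{tabular}{l|c c}
\hline
& Buchin et al.~\cite{source} & this paper\\
\hline
NP-hard factors & $<5/4$ (discrete), $<\sqrt5/2$ (continuous) & every constant\\
not in polynomial time (ETH) & as above & $o(\log n/\log\log n)$\\
in polynomial time & --- & $O(\log n/\log\log n)$\\
time for factor $\alpha$ (ETH) & --- & $\exp(n^{\Theta(1/\alpha)})$\\
\hline
\end{tabular}
\end{table}

\subsection{Our Contributions}
Table~\ref{tab:results} lists our results. All of them concern the upper bound distance, and we do not optimise the constants.

Section~\ref{sec:hard} contains the hardness results (Theorems~\ref{thm:np} and~\ref{thm:eth}). As in~\cite{source}, a realisation encodes a truth assignment and the alignment selects a clause to check; selecting a gadget through the alignment goes back to Bringmann~\cite{bringmann}. In~\cite{source} all realisations are close to each other whatever the formula, so the triangle inequality keeps the gap small. We nest the construction inside itself, so that every layer adds one to the distance if the formula is satisfiable, while nothing accumulates if it is not. This requires a selection gadget that works for curves that are far apart. We build one from ever smaller copies of these curves and analyse it in the manner of Cantor's back-and-forth argument for dense orders. The shrinking operation resembles the truncated smoothing used by van der Horst and Ophelders~\cite{smoothing}.

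Section~\ref{sec:alg} contains the algorithm (Theorem~\ref{thm:main}). It starts from two known ideas: representing a piece of one curve by a nearby subcurve of the other, as Cheng, Huang, and Zhang do~\cite{chz}, and keeping one realisation per reachability pattern, as in the banded algorithm of~\cite{source}. Without a band there can be exponentially many patterns. We show that many essentially different patterns force a curve to repeat itself many times, and that such repetitions can be nested only $O(\log n/\log\log n)$ deep.

\section{Preliminaries}
We work in $\R^d$ for a constant $d$. Inputs have rational coordinates, and $N$ denotes their size in bits. Logarithms are binary unless a base is given.

\subsection{Curves}
A \emph{curve} $X=\langle p_1,\dots,p_n\rangle$ is parametrised over $[1,n]$ by linear interpolation. We treat the continuous and the discrete setting together. A \emph{position} on $X$ is a real number in $[1,n]$ in the continuous setting and an integer in $[1,n]$ in the discrete setting. A \emph{cell} is an interval $[j,j+1]$ in the continuous setting and a single position in the discrete setting. For positions $u\le v$, we write $X[u:v]$ for the subcurve between them, $X[:v]$ for a prefix, and $X[u:]$ for a suffix. If $X'$ starts where $X$ ends, then $XX'$ is the curve obtained by identifying these two vertices.

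\subsection{Metrics Definitions}
A \emph{matching} of curves with $n$ and $m$ vertices is a monotone path from $(1,1)$ to $(n,m)$. In the continuous setting it is any continuous monotone path; in the discrete setting it is a sequence of lattice points with steps $(1,0)$, $(0,1)$, and $(1,1)$. Its width is the largest distance between two points that it matches. The minimum width is the \emph{Fr\'echet distance} $\fr$ or the \emph{discrete Fr\'echet distance} $\dfr$, respectively. We write $\ds$ for either one. If $\ds(X,Y)\le r$, we call the curves \emph{$r$-close} and write $X\sim_r Y$.

We use the following standard facts without comment. Both distances satisfy the triangle inequality, and $\fr\le\dfr$. Moving every vertex by at most $r$ gives an $r$-close curve. Matchings can be \emph{joined}: if $X\sim_rY$ and $X'\sim_rY'$, then $XX'\sim_rYY'$. They can also be \emph{split}: if $XX'\sim_rY$, then $X\sim_rY[:u]$ and $X'\sim_rY[u:]$ for some $u$. We record two more simple facts.

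\begin{lemma}\label{lem:cross}
Let $u\le u'\le v'\le v$. If $X$ is $r$-close to $\tau[u:v]$ and to $\tau[u':v']$, then it is $r$-close to $\tau[u:v']$ and to $\tau[u':v]$.
\end{lemma}
\begin{proof}
One matching starts weakly below the other and ends weakly above it, so they meet. In the discrete setting they meet at a lattice point, since two steps cannot cross in their interiors. Exchange the parts after the meeting point.
\end{proof}

\begin{lemma}\label{lem:canon}
Given a curve $\sigma$ with $m$ vertices, points $p,q$, and $r\ge0$, we can compute at most $m^2$ \emph{canonical} subcurves of $\sigma$ such that every curve from $p$ to $q$ that is $r$-close to a subcurve of $\sigma$ is $r$-close to a canonical one.
\end{lemma}
\begin{proof}
For each pair of cells, take the subcurve from the first position of the first cell within distance $r$ of $p$ to the last position of the second cell within distance $r$ of $q$, if it exists. Balls are convex, so a matching to any subcurve that starts and ends in these cells extends to this one by waiting at $p$ and at $q$.
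\end{proof}

\subsection{Uncertain Curves and Distances}
We follow the terminology of~\cite{source}. An \emph{uncertain curve} is a sequence $\U=\langle U_1,\dots,U_n\rangle$ of regions, each of which is a finite set, a line segment, or a disk (a ball if $d>2$). The types may be mixed. The curve is \emph{indecisive} if all regions are finite and \emph{precise} if all are single points; segments and disks are called \emph{imprecise}. A \emph{realisation} $\pi\Subset\U$ is a curve $\langle p_1,\dots,p_n\rangle$ with $p_i\in U_i$. We assume that input curves have at least two vertices, and define
\[\dmax(\U,\V)=\max_{\pi\Subset\U,\ \sigma\Subset\V}\ds(\pi,\sigma)\,.\]

\section{Hardness Results}\label{sec:hard}
We study the following problem, for $\ds=\fr$ and for $\ds=\dfr$.

\begin{problem}
\textsc{$\alpha$-Approximate Upper Bound Fr\'echet:} Given uncertain curves $\U$ and $\V$ with at most $n$ vertices each, find a number $A$ with $A\le\dmax(\U,\V)\le\alpha(n)\cdot A$.
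\end{problem}

We reduce from \textsc{CNF-SAT}. Let $C$ be a formula with clauses $C_1,\dots,C_q$ and variables $x_1,\dots,x_v$, let $g\ge1$ be an integer, and put $\nu=\sqrt d$. We construct an uncertain and a precise curve whose upper bound distance is at most $2\nu$ if $C$ is unsatisfiable and more than $g$ otherwise.

One construction serves all uncertainty models. Let $e_1$ be the first unit vector. The only region we use, apart from single points, is an arbitrary region $Z$ with
\[\{5g\,e_1,\ 9g\,e_1\}\subseteq Z\subseteq Q=[5g,9g]\times[-2g,2g]^{d-1}\,.\]
So $Z$ may be this pair of points, the segment between them, or the disk with that diameter.

\subsection{Basic Construction}
A \emph{word} is a sequence $w_1\cdots w_k$ of points, called \emph{letters}. It stands for the curve $\langle0,w_1,0,w_2,\dots,0,w_k,0\rangle$, and the empty word stands for $\langle0\rangle$. Concatenating words joins their curves. The \emph{height} $h(w)$ of a letter is its first coordinate. It will always be positive and at least the absolute value of every other coordinate. In this section, `close' refers to $\dfr$.

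For a word $W$ with integer letters, its \emph{fade} $F(W)$ is obtained by moving every non-zero coordinate of every letter one unit towards zero and deleting the letters that become $0$. Fading commutes with concatenation and lowers all heights by one, and $W\sim_\nu F(W)$.

\subparagraph*{Selection gadget}
Let $T_1,\dots,T_r$ be words with integer letters. Let $G_t$ be the empty word when $t$ is at least the largest height in these words, and define the remaining $G_t$ by
\begin{equation}\label{eq:G}
G_t=G_{t+1}\,F^t(T_1)\,G_{t+1}\,F^t(T_2)\cdots G_{t+1}\,F^t(T_r)\,G_{t+1}\,.
\end{equation}
Then \eqref{eq:G} holds for all $t\ge0$, and $G_{t+1}=F(G_t)$ by downward induction. Put $\Or(T_1,\dots,T_r)=G_0$. This word looks almost the same to the left and to the right of every $T_i$.

\begin{lemma}\label{lem:or}
Let $G=\Or(T_1,\dots,T_r)$. For every $i$ we can write $G=P\,T_i\,P'$, where $P$ and $P'$ are $\nu$-close to $F(G)$.
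\end{lemma}
\begin{proof}
For $1\le a\le b\le r$, let $I_t^{a,b}=F^t(T_a)\,G_{t+1}\cdots G_{t+1}\,F^t(T_b)$ and $G_t^{a,b}=G_{t+1}\,I_t^{a,b}\,G_{t+1}$. For an empty range, let $G_t^{a,a-1}=G_{t+1}$. We show by downward induction on $t$ that, for all ranges,
\[\text{(i)}\quad G_t^{a,b}\sim_\nu G_{t+1}\,,\qquad\qquad\text{(ii)}\quad G_t^{a,b}\sim_\nu G_t\,.\]
For large $t$ all these words are empty. For an empty range, (i) is trivial and (ii) follows from $G_{t+1}=F(G_t)$. Otherwise compare the following factorisations column by column:
\[\begin{array}{rcccc}
G_t^{a,b}&=&G_{t+1}&I_t^{a,b}&G_{t+1}\,,\\[2pt]
G_{t+1}&=&G_{t+1}^{1,a-1}&F(I_t^{a,b})&G_{t+1}^{b+1,r}\,,\\[2pt]
G_t&=&G_t^{1,a-1}&I_t^{a,b}&G_t^{b+1,r}\,.
\end{array}\]
The first two rows give (i) for $t$, using (ii) for $t+1$. The first and the third row then give (ii) for $t$, using (i) for $t$. The lemma is (i) for $P=G_0^{1,i-1}$ and $P'=G_0^{i+1,r}$.
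\end{proof}

\subparagraph*{Markers}
A \emph{marker} is a word consisting of a \emph{low} letter $5g\,e_1$, one or more \emph{high} letters $12g\,e_1$, and another low letter. We use a marker $M$ and, for each depth $\ell=1,\dots,g+1$, markers $L_\ell$, $R_\ell$, $S_{\ell,0},\dots,S_{\ell,v}$. We give these markers pairwise different lengths, all in $O(gv)$.

We now define a \emph{variable curve} $\VC_\ell$ and a precise \emph{clause curve} $\CC_\ell$ by recursion, starting from $\VC_0=\CC_0=M$. The gadgets are named after their counterparts in~\cite{source}. Fix $\ell\ge1$.

\subparagraph*{Literal level}
Let $Y$ be the set of integer points of $Q$, in a fixed order. A point $y\in Y$ \emph{means} true if $h(y)>7g$ and false otherwise. Let $c(i,j,y)=1$ if giving $x_j$ the value meant by $y$ makes a literal of $C_i$ true, and $c(i,j,y)=0$ otherwise. Define
\begin{align*}
\LG_y^c&=L_\ell\;y\;F^c(\CC_{\ell-1})\;R_\ell\qquad\text{for $y\in Y$ and $c\in\{0,1\}$,}\\
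\AG_{i,j}&=\Or\bigl(\LG_y^{c(i,j,y)}:y\in Y\bigr)\,,\\
\VG&=H\;L_\ell\;Z\;\VC_{\ell-1}\;R_\ell\;H\,,\qquad\text{where }H=F\bigl(\Or(\LG_y^0:y\in Y)\bigr)\,.
\end{align*}
Here $Z$ is an uncertain letter, and all its copies are realised independently. Thus a value that satisfies the clause makes the nested variable curve face a clause curve that is faded once more.

\subparagraph*{Clause level}
We use one gadget per variable and separate the gadgets by markers:
\[\ACG_i=S_{\ell,0}\,\AG_{i,1}\,S_{\ell,1}\cdots\AG_{i,v}\,S_{\ell,v}\,,\qquad
\VCG=S_{\ell,0}\,\VG\,S_{\ell,1}\cdots\VG\,S_{\ell,v}\,.\]

\subparagraph*{Formula level}
Finally, let
\[\CC_\ell=\Or(\ACG_1,\dots,\ACG_q)\,,\qquad\VC_\ell=F(\CC_\ell)\;\VCG\;F(\CC_\ell)\,.\]
Our instance consists of $\VC=\VC_{g+1}$ and $\CC=\CC_{g+1}$. A single selection gadget can multiply the length of a word by a factor exponential in $g$. Nesting the gadgets incurs this cost only once.

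\begin{lemma}\label{lem:size}
Let $s=q+v$. There is a constant $c_d\ge1$ such that $\VC$ and $\CC$ have at most $(sg)^{c_dg}$ vertices. They can be constructed in time polynomial in this bound.
\end{lemma}
\begin{proof}
Every selection gadget has at most $r=\max(q,(4g+1)^d)$ arguments. Give a letter $w$ the weight $(2r+2)^{h(w)}$, treating $Z$ as having height $9g$, and let $\wt(W)$ be the total weight of a word. Then $\wt(F(W))\le\wt(W)/(2r+2)$. By \eqref{eq:G}, $\wt(G_0)\le\wt(G_0)/2+\sum_i\wt(T_i)$, so a selection gadget weighs at most twice as much as its arguments together.

Every marker and every letter weighs at most $\omega_0=O(gv)\cdot(2r+2)^{12g}$. Suppose that $\omega\ge\omega_0$ bounds the weights of $\VC_{\ell-1}$ and $\CC_{\ell-1}$. Then $\LG_y^c$ weighs at most $4\omega$, the gadgets $\AG_{i,j}$ and $\VG$ at most $20r\omega$, the gadgets $\ACG_i$ and $\VCG$ at most $22vr\omega$, and the curves $\CC_\ell$ and $\VC_\ell$ at most $110vr^2\omega$. So the final weights are at most $(110vr^2)^{g+1}\omega_0=(sg)^{O(g)}$. The weight of a word bounds its length, and all words can be written down directly from their definitions.
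\end{proof}

\subsection{Unsatisfiable Formulas}
\begin{lemma}\label{lem:unsat}
If $C$ is unsatisfiable, then every realisation of $\VC_\ell$ is $2\nu$-close to $\CC_\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$; the case $\ell=0$ is trivial. Fix a realisation. Let $z_j$ be the letter that realises the displayed $Z$ in the $j$th gadget $\VG$, and let $y_j\in Y$ be a nearest integer point, so that $\lVert z_j-y_j\rVert\le\nu$. The assignment meant by $y_1,\dots,y_v$ falsifies some clause $C_i$. Hence $c(i,j,y_j)=0$ for all $j$.

By Lemma~\ref{lem:or}, $\AG_{i,j}=P\,\LG^0_{y_j}\,P'$, with $P$ and $P'$ both $\nu$-close to $F(\AG_{i,j})$. The word $F(\AG_{i,j})$ arises from $H$ by fading some disjoint subwords once more, so it is $\nu$-close to $H$. Thus $P$ and $P'$ are $2\nu$-close to $H$. By induction, the part of the $j$th gadget $\VG$ between its two words $H$ is $2\nu$-close to $\LG^0_{y_j}$. Joining these matchings for all $j$ shows that the realisation of $\VCG$ is $2\nu$-close to $\ACG_i$. Lemma~\ref{lem:or}, applied to $\CC_\ell$ and $\ACG_i$, completes the matching.
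\end{proof}

\subsection{Satisfiable Formulas}
We first turn a continuous matching into a combinatorial one. Call a letter \emph{tall} if its height exceeds $2g$.

\begin{lemma}\label{lem:align}
If $\fr(W,W')\le g$, then some letters of $W$ can be \emph{aligned} one-to-one with letters of $W'$ so that the order is preserved, aligned letters differ in height by at most $g$, and every tall letter of either word is aligned.
\end{lemma}
\begin{proof}
Project both curves to the first axis, where every letter becomes a spike, and traverse them according to a matching of width at most $g$. The \emph{top} of a spike is the set of times at which its curve is on this spike at a height above $g$. This set is an interval. During it the other curve has positive height, so it stays on one spike. Align two letters if their tops intersect. Then every letter has at most one partner, and the order is preserved. When one curve is at the peak of an aligned spike, the other is on the partner, which bounds the difference in height. At the peak of a tall spike the other curve is above $g$, so that spike has a partner.
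\end{proof}

\begin{lemma}\label{lem:sat}
If $C$ is satisfiable, then $\fr(\pi,\CC)>g$ for some $\pi\Subset\VC$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. In every copy of $\VCG$ at every depth, realise the displayed $Z$ of the $j$th gadget $\VG$ as $9g\,e_1$ if $x_j$ is true and as $5g\,e_1$ otherwise. Call the result $\pi$. Suppose that $\fr(\pi,\CC)\le g$, and take the alignment of Lemma~\ref{lem:align}. Both words are made of faded copies of markers and of points of $Y$. The \emph{age} of a copy of a word is the total number of times it was faded in the construction. The alignment obeys three rules.

\emph{(a) If two letters are aligned and both their successors are tall, then the successors are aligned with each other; likewise for predecessors.} Indeed, both have partners, and the order is preserved.

\emph{(b) A copy of a marker of age at most $g$ is aligned letter by letter with a copy of the same marker.} One of its high letters has height at least $11g$, so the partner has height at least $10g>9g$. The partner is therefore a high letter of a marker of age at most $2g$. In both copies the high letters have height at least $10g$, and the low letters have height between $3g$ and $5g$. So all these letters are tall, and a high one cannot be aligned with a low one. Applying (a) in both directions shows that the copies are aligned letter by letter. They thus have the same length.

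\emph{(c) Suppose that two letters are aligned and that, after each of them, the next copy of a given marker has age at most $g$. Then these two copies are aligned with each other.} This follows from (b), because the order is preserved.

We claim that for $\ell=g+1,g,\dots,0$ there are a realised copy of $\VC_\ell$ of age $0$ in $\pi$ and a copy of $\CC_\ell$ of some age $t\ge g+1-\ell$ in $\CC$, such that all partners of letters of the former lie in the latter. This is trivial for $\ell=g+1$. Assume it for some $\ell\ge1$.

By (b), the marker $S_{\ell,0}$ that starts $\VCG$ is aligned with a copy of $S_{\ell,0}$, which has age at most $g$ by the bound on heights. That copy starts a copy of some $\ACG_i$ of age $t'$, with $t\le t'\le g$. No marker $S_{\ell,j}$ occurs inside the gadgets $\VG$ and $\AG_{i,\cdot}$. So by (c), all the separators of $\VCG$ are aligned with those of this copy of $\ACG_i$. Choose $j$ such that the value of $x_j$ satisfies $C_i$. All partners of letters of the $j$th gadget $\VG$ lie in the copy of $\AG_{i,j}$.

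In the same way, the displayed marker $L_\ell$ of this gadget $\VG$ is aligned with the start of a copy of some $\LG_y^{c(i,j,y)}$ of age $t''$, with $t'\le t''\le g$. The nested curves contain no markers of depth $\ell$, so by (c) the two closing markers $R_\ell$ are aligned. The copy of $y$ has height at least $4g$, so by (a) it is aligned with the letter realising $Z$. If $x_j$ is true, this gives $h(y)\ge8g$; if $x_j$ is false, it gives $h(y)\le6g+t''\le7g$. So $y$ means the value of $x_j$, and $c(i,j,y)=1$. All partners of letters of the nested $\VC_{\ell-1}$ therefore lie in a copy of $\CC_{\ell-1}$ of age $t''+1\ge t+1$. This proves the claim.

For $\ell=0$, a letter of height $12g$ must have a partner in a copy of $M$ of age at least $g+1$. All heights in that copy are below $11g$, a contradiction.
\end{proof}

\subsection{Hardness of Approximation}
Since $\fr\le\dfr$, Lemmas~\ref{lem:unsat} and~\ref{lem:sat} apply to both distances. If $g\ge2\nu\alpha$, then an $\alpha$-approximation $A$ of $\dmax(\VC,\CC)$ satisfies $A>2\nu$ if and only if $C$ is satisfiable. The next two theorems therefore hold for both distances, with one precise curve, and in each of the following models: sets of at most two points or line segments for any $d\ge1$, and disks for any $d\ge2$.

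\begin{theorem}\label{thm:np}
\textsc{$\alpha$-Approximate Upper Bound Fr\'echet} is NP-hard for every constant $\alpha\ge1$.
\end{theorem}
\begin{proof}
Take $g=\lceil2\nu\alpha\rceil$. By Lemma~\ref{lem:size}, the reduction takes polynomial time.
\end{proof}

By the sparsification lemma~\cite{ipz}, ETH implies that \textsc{3-SAT} with $s$ variables and clauses in total cannot be solved in time $2^{o(s)}$.

\begin{theorem}\label{thm:eth}
Assume ETH. There is an $\eps>0$, depending only on $d$, with the following property. Let $\alpha(n)\ge1$ be a non-decreasing integer function, computable in time polynomial in $n$, with $\alpha(n)\le\eps\log n/\log\log n$ for large $n$. Then \textsc{$\alpha$-Approximate Upper Bound Fr\'echet} cannot be solved in time $2^{n^{\eps/\alpha(n)}}\cdot N^{O(1)}$. In particular, no polynomial-time algorithm achieves a factor of $o(\log n/\log\log n)$.
\end{theorem}
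\begin{proof}
Let $\kappa=6\nu c_d$ and $\eps=1/(2\kappa)$. Given a formula with $s$ large, let $n$ be the least power of two with $n^{1/\alpha(n)}\ge s^\kappa$. For all large $n'$ we have $(n')^{1/\alpha(n')}\ge(\log n')^{2\kappa}$, so $n$ exists and $\log n\le\lceil\sqrt s\rceil$. Put $g=\lceil2\nu\alpha(n)\rceil$. Then $g\le3\nu\alpha(n)\le s$, and the curves have at most
\[(sg)^{c_dg}\le s^{2c_dg}\le s^{\kappa\alpha(n)}\le n\]
vertices. Pad both to exactly $n$ vertices by repeating the last one. Since $n$ is minimal and $\alpha$ is non-decreasing, $n^{1/\alpha(n)}\le2(n/2)^{1/\alpha(n/2)}<2s^\kappa$, and hence $n^{\eps/\alpha(n)}\le2\sqrt s$. The assumed algorithm would decide the formula in time $2^{O(\sqrt s)}$.
\end{proof}

\section{Algorithms for Upper Bound Fr\'echet Distance}\label{sec:alg}
The main step is a decision procedure for an indecisive and a precise curve. We then turn it into an approximation algorithm and extend that to imprecise regions and to two uncertain curves. Throughout, $K\ge2$ is an integer parameter, and `close' refers to $\ds$.

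\subsection{Decision Procedure: Indecisive and Precise}
Let $\U=\langle U_1,\dots,U_n\rangle$ be indecisive, let $\sigma$ be precise with $m$ vertices, and let $\delta>0$. By scaling, assume that $\delta=1$. Put
\[L=\lfloor\log_Km\rfloor\,,\qquad S=L+2\,,\qquad f=44S+2\,.\]
We will either find a realisation at distance more than $1$ from $\sigma$ or conclude that $\dmax(\U,\sigma)\le200S$.

A \emph{fragment} is a realisation $\langle p_a,\dots,p_b\rangle$ of $\langle U_a,\dots,U_b\rangle$ with $a<b$. Its \emph{frame} is $(a,b,p_a,p_b)$. A fragment $X'$ \emph{continues} $X$ if it starts with the index and the point with which $X$ ends; then $XX'$ is a fragment. A fragment is \emph{valid} if it is $1$-close to a subcurve of $\sigma$. Every realisation that contains an invalid fragment is at distance more than $1$ from $\sigma$.

The \emph{anchors} are the canonical subcurves of Lemma~\ref{lem:canon} for $r=1$ and all pairs of input points. For a valid fragment $X$, let $\anc(X)$ be the first anchor, in some fixed order, that is $1$-close to $X$. Fragments with the same anchor are $2$-close.

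The plan is to grow fragments and to discard most of them. Replacing a fragment by another one with the same frame and anchor adds $2$ to the error, so doing this along a balanced binary tree would give an error of $O(\log n)$. To do better, we append many fragments while the error grows only by a constant. For this we keep track of which positions on a few test curves can be reached. The method can break down in two ways: the test curves may stop being adequate, or there may be too many reachability patterns. We show that each of these affects a given vertex only $O(S)$ times.

\subsubsection{Test Curves}
Let $i$ be the position of a vertex of a valid fragment $X$. Let $J_i(X)$ be the set of cells of $\sigma$ that contain a position $t$ with $X[:i]\sim_1\sigma[u:t]$ and $X[i:]\sim_1\sigma[t:v]$ for some $u\le t\le v$. The \emph{level} of $X$ is
\[\lev(X)=\bigl\lfloor\log_K\min_i\lvert J_i(X)\rvert\bigr\rfloor\in\{0,\dots,L\}\,.\]
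Extending a fragment at either end can only shrink the set that belongs to a vertex. So if $XX'$ is valid, then
\begin{equation}\label{eq:level}
\lev(XX')\le\min(\lev(X),\lev(X'))\,.
\end{equation}
As long as the level does not drop, a fragment has few essentially different extensions.

\begin{lemma}\label{lem:tests}
For a valid fragment $B$, we can compute in polynomial time a set $\T(B)$ of at most $K$ \emph{test curves} such that every valid fragment $X$ that starts with $B$ and has $\lev(X)=\lev(B)$ is $9$-close to a prefix of a test curve.
\end{lemma}
\begin{proof}
Let $\ell=\lev(B)$, and choose a vertex $i$ with $\lvert J_i(B)\rvert<K^{\ell+1}$. For a cell $j\in J_i(B)$, let $t_j$ be its first position such that $B[:i]\sim_1\sigma[u_j:t_j]$ for some $u_j$, and fix such a $u_j$. For an anchor $\rho$, let
\[\Gamma(\rho)=\{j\in J_i(B)\mid\rho\text{ is $2$-close to a prefix of }\sigma[u_j:]\}\,.\]
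Call $\rho$ \emph{popular} if $\lvert\Gamma(\rho)\rvert\ge K^\ell$.

For $X$ as in the statement, $\anc(X)$ is popular. Indeed, let $j\in J_i(X)\subseteq J_i(B)$ be witnessed by $u\le t\le v$. Then $t_j\le t$, and $\sigma[t_j:t]$ stays within distance $1$ of $B(i)$ by convexity. So $X\sim_1\sigma[u_j:v]$, and $j\in\Gamma(\anc(X))$. There are at least $K^\ell$ such cells $j$, because $\lev(X)=\ell$.

Form a directed graph on the popular anchors, with an arc from $\rho$ to $\rho'\ne\rho$ if $\rho$ is $4$-close to a prefix of $\rho'$. If $\Gamma(\rho)$ and $\Gamma(\rho')$ intersect, then $\rho$ and $\rho'$ are $2$-close to prefixes of the same curve, so there is an arc between them in at least one direction. The sets $\Gamma(\rho)$ of an independent set are thus disjoint, and there are fewer than $K$ of them.

By a theorem of Chv\'atal and Lov\'asz~\cite{chvatal}, every directed graph has an independent set that every vertex reaches by a path of at most two arcs. (To find one, remove a vertex $x$ and its in-neighbours, recurse, and add $x$ unless it has an arc into the resulting set.) Let $\T(B)$ be such a set. Then $\anc(X)$ is $8$-close, and $X$ is $9$-close, to a prefix of one of its members.
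\end{proof}

\subsubsection{The Algorithm}
For curves $X$ and $\tau$, let $\Reach_r(X,\tau)=\{v\mid X\sim_r\tau[:v]\}$.

\begin{definition}
Fix a valid fragment $B$, a number $R\ge9$, and a fragment $X'$ that continues both $X$ and $\tilde X$. We say that $X$ \emph{covers} $\tilde X$ if, for every $\tau\in\T(B)$ and every $v\in\Reach_9(\tilde XX',\tau)$, there is a $u\in\Reach_9(X,\tau)$ with $u\le v$ and $X'\sim_R\tau[u:v]$.
\end{definition}
Every fragment covers itself. The \emph{type} of a valid fragment consists of its frame, its anchor, and its level. Algorithm~\ref{alg:decide} maintains the following objects.
\begin{itemize}
\item A set $\B$ with at most one fragment of each type. The operation $\textsc{Store}(X)$ first tests whether $X$ is valid. If it is not, the algorithm stops and returns a realisation containing $X$. Otherwise $X$ is added to $\B$, unless its type is already present. We write $\rep(X)$ for the member of $\B$ with the type of $X$; note that $X\sim_2\rep(X)$.
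\item For every $B\in\B$ and $R\in\{f+18,35\}$, a set $\W(B,R)$ of extensions of $B$, initially $\{B\}$.
\item For every such $B$ and $R$, every anchor $\rho$, and every $X'\in\B$, a list $\Lambda(B,R,\rho,X')$, initially empty.
\end{itemize}

\begin{algorithm}[t]
\caption{Approximate decision for an indecisive and a precise curve.}
\label{alg:decide}
\begin{algorithmic}[1]
\ForAll{frames $(a,b,p,q)$}
  \State \textsc{Store} a fragment with this frame whose inner vertices are as close to $p$ as possible
\EndFor
\While{some $(B,R,X,X')$ with $X\in\W(B,R)$ and $X'\in\B$ continuing $X$ is unprocessed}
  \State Mark this tuple as processed and call $\textsc{Store}(XX')$
  \State Let $\Lambda$ be the list $\Lambda(B,R,\anc(X),X')$
  \If{$\lvert\Lambda\rvert<2^{K^2}$ and $X$ covers no member of $\Lambda$ with respect to $B$, $R$, $X'$}
    \State Append $X$ to $\Lambda$
    \If{$\lev(XX')=\lev(B)$} add $XX'$ to $\W(B,R)$\EndIf
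  \EndIf
\EndWhile
\If{$\B$ contains a realisation $\pi$ of the entire curve $\U$ with $\ds(\pi,\sigma)>1$} \Return $\pi$\EndIf
\State\Return \textsc{Close}
\end{algorithmic}
\end{algorithm}

Every member of $\W(B,R)$ has been passed to \textsc{Store}, is valid, starts with $B$, and has the same level as $B$. So Lemma~\ref{lem:tests} applies to it.

\paragraph*{Running time}
There are polynomially many types, and hence polynomially many lists. Every insertion into a set $\W(B,R)$ comes with an insertion into a list, so $2^{K^2}N^{O(1)}$ tuples are processed. Each needs at most $2^{K^2}$ covering tests. Validity, anchors, levels, and covering are all decided by propagating reachable intervals through free-space diagrams of polynomial size~\cite{altgodau,eiter}. Every number that occurs is algebraic of bounded degree and depends on a bounded number of input values, so comparisons take polynomial time. The total time is $4^{K^2}N^{O(1)}$.

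\subsubsection{Correctness}
We first show that a list can overflow only if the fragments involved are very repetitive. For $r\ge0$, an \emph{$r$-turn} is a subcurve with a position whose point is at distance more than $r$ from the segment between the endpoints of the subcurve. Turns are \emph{non-overlapping} if their parameter intervals have disjoint interiors. If a curve has $k$ non-overlapping $r$-turns and $r\ge2\eta$, then splitting a matching shows that every $\eta$-close curve has $k$ non-overlapping $(r-2\eta)$-turns.

\begin{definition}
A curve is \emph{$0$-rich} if its endpoints are more than $f+9$ apart. For $1\le s\le S$, a curve $X$ is \emph{$s$-rich} if it has positions $i\le i'$ such that $X[:i]\sim_{26}X[:i']$ and $X[i:i']$ contains $K^{s-1}$ non-overlapping $(f-44s)$-turns.
\end{definition}

\begin{lemma}\label{lem:norich}
No valid fragment is $S$-rich.
\end{lemma}
\begin{proof}
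Such a fragment would have $K^{L+1}>m$ non-overlapping $2$-turns, so $\sigma$ would have that many non-overlapping $0$-turns. But every $0$-turn of $\sigma$ has a vertex of $\sigma$ in its interior.
\end{proof}

Let $R_0=f+18$, and let $R_s=35$ for $s\ge1$.

\begin{lemma}\label{lem:overflow}
Let $0\le s<S$, let $B$ be a valid fragment, and let $X'$ be an $s$-rich fragment. Consider a sequence of $2^{K^2}+1$ valid fragments with a common anchor $\rho$, all continued by $X'$, such that none covers an earlier one with respect to $B$, $R_s$, $X'$. If $X^*$ is one of them, then every curve $W$ that is $2$-close to $X^*X'$ is $(s+1)$-rich.
\end{lemma}
\begin{proof}
For $\tau\in\T(B)$, let $P_\tau=\Reach_{10}(\rho,\tau)$. Every member $X$ of the sequence satisfies $\Reach_9(X,\tau)\subseteq P_\tau\subseteq\Reach_{11}(X,\tau)$. It suffices to find a test curve $\tau$ and positions $a\le b$ such that
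\begin{enumerate}
\item[(A)] $\tau[a:b]$ contains $K^s$ non-overlapping $(f-44s-18)$-turns, and
\item[(B)] some prefix of $X^*X'$ is $11$-close to both $\tau[:a]$ and $\tau[:b]$.
\end{enumerate}
Indeed, by (B) some prefix $W[:k']$ is $13$-close to both. Splitting its matching with $\tau[:b]$ at $a$ gives a position $k\le k'$ with $W[:k]\sim_{13}\tau[:a]$ and $W[k:k']\sim_{13}\tau[a:b]$. Then $W[:k]\sim_{26}W[:k']$, and by (A) the subcurve $W[k:k']$ contains $K^s$ non-overlapping $(f-44(s+1))$-turns.

\emph{Case $s=0$.} Let $z$ be the first point of $X'$. Suppose that for some $\tau$ and some $a\le b$ in $P_\tau$, the subcurve $\tau[a:b]$ gets further than $f$ from $z$. Its endpoints are within distance $11$ of $z$, so it is an $(f-11)$-turn. This gives (A), and (B) holds for the prefix $X^*$.

Suppose instead that all these subcurves stay within distance $f$ of $z$. There are at most $2^K$ subsets of $\T(B)$. So the sequence has a member $\tilde X$ and a later member $X$ whose sets $\Reach_9(\cdot,\tau)$ are non-empty for the same test curves. We show that $X$ covers $\tilde X$, which is a contradiction.

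Let $v\in\Reach_9(\tilde XX',\tau)$. By splitting, $X'\sim_9\tau[\tilde u:v]$ for some $\tilde u\in\Reach_9(\tilde X,\tau)$. Take any $u\in\Reach_9(X,\tau)$. The part of $\tau$ between $u$ and $\tilde u$ stays within distance $f$ of $z$. The point $\tau(v)$ does not, as $X'$ is $0$-rich, so $u<v$. If $u\le\tilde u$, we wait at $z$ while traversing $\tau[u:\tilde u]$. If $u>\tilde u$, then the part of $X'$ matched to $\tau[\tilde u:u]$ is within distance $f+9$ of $z$, and so within distance $f+18$ of $\tau(u)$; we match it to $\tau(u)$ instead. In both cases $X'\sim_{R_0}\tau[u:v]$.

\emph{Case $s\ge1$.} Let $i\le i'$ witness that $X'$ is $s$-rich. Say that a position $u$ of $\tau$ \emph{leads to} the interval $[y,y']$ if $u\le y\le y'$, $X'[:i]\sim_9\tau[u:y]$, and $X'[i:i']\sim_9\tau[y:y']$. Let $\mathcal I_\tau$ be the family of intervals to which positions of $P_\tau$ lead.

Suppose that some $\mathcal I_\tau$ contains $K+1$ pairwise disjoint intervals. Let $a$ and $b$ be the left ends of the first and the last of them. Then $\tau[a:b]$ contains $K$ disjoint subcurves that are $9$-close to $X'[i:i']$. This gives (A), and (B) holds for the prefix $X^*(X'[:i])$.

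Otherwise every $\mathcal I_\tau$ can be pierced by $K$ points, since for closed intervals in a bounded range the piercing number equals the maximum number of disjoint members. Fix such points. For every member $X$ of the sequence and every $\tau$, record which of these points lie in an interval to which a position of $\Reach_9(X,\tau)$ leads. There are at most $2^{K^2}$ different records, so a member $\tilde X$ and a later member $X$ have the same one. Again we show that $X$ covers $\tilde X$.

Let $v\in\Reach_9(\tilde XX',\tau)$. Splitting the matching gives a position $\tilde u\in\Reach_9(\tilde X,\tau)$ that leads to an interval $[\tilde y,\tilde y']$ with $X'[i':]\sim_9\tau[\tilde y':v]$. This interval contains a piercing point. So some $u\in\Reach_9(X,\tau)$ leads to an interval $[y,y']$ containing the same point, and thus $\tilde y\le y'$ and $y\le\tilde y'$. We now use $X'[:i]\sim_{26}X'[:i']$ to move from one matching to the other.
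\begin{itemize}
\item Let $u\le\tilde u$. The curve $X'[:i]$ is $35$-close to $\tau[u:y']$ and $9$-close to $\tau[\tilde u:\tilde y]$. By Lemma~\ref{lem:cross}, it is $35$-close to $\tau[u:\tilde y]$. Join this with $X'[i:]\sim_9\tau[\tilde y:v]$.
\item Let $u>\tilde u$. The curve $X'[:i']$ is $35$-close to $\tau[u:y]$ and $9$-close to $\tau[\tilde u:\tilde y']$. By Lemma~\ref{lem:cross}, it is $35$-close to $\tau[u:\tilde y']$. Join this with $X'[i':]\sim_9\tau[\tilde y':v]$.
\end{itemize}
In both cases $X'\sim_{35}\tau[u:v]$. So $X$ covers $\tilde X$, a contradiction.
\end{proof}

We now approximate an arbitrary realisation by members of $\B$ that become richer in every round. Define
\[e_0=2f+20\,,\qquad e_{s+1}=e_s+R_s+11\,,\qquad E_s(\ell)=e_s+22(L-\ell)\,.\]

\begin{lemma}\label{lem:rounds}
Suppose that Algorithm~\ref{alg:decide} returns \textsc{Close}, and let $\pi\Subset\U$ and $0\le s\le S$. Then $\pi$ can be cut into fragments $Y_1,\dots,Y_k$ for which there are $X_1,\dots,X_k\in\B$ with the same frames, such that $\ds(Y_j,X_j)\le E_s(\lev(X_j))$ for all $j$, and $X_1,\dots,X_{k-1}$ are $s$-rich.
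\end{lemma}
\begin{proof}
For $s=0$, cut $\pi$ greedily. A fragment $Y$ that starts at a vertex $p$ ends at the first later vertex further than $f+9$ from $p$, or at the end of $\pi$ if there is none. Let $X$ be the fragment with the same frame that is stored in line~2. The inner vertices of both $Y$ and $X$ are within distance $f+9$ of $p$. So $Y\sim_{2f+18}X$, and $\rep(X)$ is as required.

Now assume the statement for some $s<S$, and write $E=E_s$ and $R=R_s$. We scan the pairs $(Y_j,X_j)$ from left to right and merge them into groups. For the current group we maintain a triple $(Y,B,X)$. Here $Y$ is the part of $\pi$ in the group, $B\in\B$, and $X\in\W(B,R)$ has the same frame as $Y$. With $\ell=\lev(B)=\lev(X)$, the invariant is
\begin{equation}\label{eq:inv}
\Reach_9(X,\tau)\subseteq\Reach_{E(\ell)+R}(Y,\tau)\qquad\text{for all }\tau\in\T(B)\,.
\end{equation}
By the triangle inequality, \eqref{eq:inv} holds whenever $X=B$ and $\ds(Y,B)\le E(\ell)+R-9$. In particular, we may start a group with the triple $(Y_j,X_j,X_j)$. Conversely, by Lemma~\ref{lem:tests} the left-hand side of \eqref{eq:inv} is non-empty for some $\tau$, so the invariant implies
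\begin{equation}\label{eq:close}
\ds(Y,X)\le E(\ell)+R+9\,.
\end{equation}

Let $(Y',X')$ be the next pair. The algorithm has processed $(B,R,X,X')$. Consider the final list $\Lambda=\Lambda(B,R,\anc(X),X')$. If $X$ covers some member of $\Lambda$, fix one and call it $\tilde X$. By \eqref{eq:level}, there are three cases.

\emph{Case 1: $\tilde X$ exists and $\lev(\tilde XX')=\ell$.} Then $\tilde XX'\in\W(B,R)$, and we continue with $(YY',B,\tilde XX')$. To verify the invariant, let $v\in\Reach_9(\tilde XX',\tau)$. Since $X$ covers $\tilde X$, we have $X'\sim_R\tau[u:v]$ for some $u\in\Reach_9(X,\tau)$. By \eqref{eq:inv}, $Y$ is $(E(\ell)+R)$-close to $\tau[:u]$. By \eqref{eq:level}, $\lev(X')\ge\ell$, so $\ds(Y',X')\le E(\ell)$, and $Y'$ is $(E(\ell)+R)$-close to $\tau[u:v]$. Joining the two matchings gives the invariant. Note that the error bound does not grow in this case.

\emph{Case 2: $\tilde X$ exists and $\ell'=\lev(\tilde XX')<\ell$.} The fragments $X$ and $\tilde X$ have the same anchor, so \eqref{eq:close} gives $\ds(Y,\tilde X)\le E(\ell)+R+11\le E(\ell')+R-11$. By \eqref{eq:level}, also $\ds(Y',X')\le E(\ell')\le E(\ell')+R-11$. Hence $B'=\rep(\tilde XX')$ has level $\ell'$ and satisfies $\ds(YY',B')\le E(\ell')+R-9$. We continue with $(YY',B',B')$.

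\emph{Case 3: $X$ covers no member of $\Lambda$.} We end the group and output the pair $(YY',\rep(XX'))$. Let $\ell'=\lev(XX')$. By \eqref{eq:level} and \eqref{eq:close}, the distance within this pair is at most $E(\ell')+R+11=E_{s+1}(\ell')$. As $X$ covers itself, it was not appended to $\Lambda$, so $\Lambda$ is full. Therefore $\Lambda$ followed by $X$ is a sequence as in Lemma~\ref{lem:overflow}. Unless $(Y',X')$ is the last pair, $X'$ is $s$-rich, and so $\rep(XX')$ is $(s+1)$-rich. The next pair, if there is one, starts a new group.

If the pairs run out while a group is open, we output $(Y,\rep(X))$. By \eqref{eq:close}, the distance within this pair is at most $E_{s+1}(\ell)$. The pairs that we have output prove the statement for $s+1$.
\end{proof}

\begin{theorem}\label{thm:decider}
Let $\U$ be an indecisive curve, $\sigma$ a precise curve with $m$ vertices, and $\beta=200(\lfloor\log_Km\rfloor+2)$. Given $\delta>0$, in time $4^{K^2}N^{O(1)}$ we can either find $\pi\Subset\U$ with $\ds(\pi,\sigma)>\delta$ or correctly report that $\dmax(\U,\sigma)\le\beta\delta$.
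\end{theorem}
\begin{proof}
Let $\delta=1$. Any realisation that the algorithm returns is at distance more than $1$ from $\sigma$. Suppose that it returns \textsc{Close}, and let $\pi\Subset\U$. Apply Lemma~\ref{lem:rounds} with $s=S$. By Lemma~\ref{lem:norich}, $k=1$. So $X_1$ realises the entire curve $\U$, and the final check ensures that $X_1\sim_1\sigma$. Since $e_S=3f+46S+3=178S+9$, we get $\ds(\pi,\sigma)\le e_S+22L+1\le200S$.
\end{proof}

\subsection{Optimisation}
\begin{lemma}\label{lem:opt}
For $\U$, $\sigma$, and $\beta$ as in Theorem~\ref{thm:decider}, we can find $\pi\Subset\U$ with $\ds(\pi,\sigma)\ge\dmax(\U,\sigma)/(4\beta)$ in time $4^{K^2}N^{O(1)}$.
\end{lemma}
\begin{proof}
The distance of two precise curves is a critical value determined by at most four of their vertices~\cite{altgodau}; in the discrete case it is the distance between two vertices. So we can list polynomially many candidates for $\dmax(\U,\sigma)$. For every candidate $c>0$, apply Theorem~\ref{thm:decider} with a rational $\delta\in[c/(4\beta),c/(2\beta)]$. Return the best realisation found, or an arbitrary one if none is found. If $\dmax(\U,\sigma)>0$, then the call for this value cannot report \textsc{Close}, so it yields a realisation as required.
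\end{proof}

\subsection{Imprecise Curves}
We reduce imprecise regions to finite sets. For the continuous distance a uniform grid does not suffice, because a segment that runs along an edge of $\sigma$ can be arbitrarily long compared with the distance. We therefore refine the grid towards the ends of each segment.

\begin{lemma}\label{lem:grid}
Given an uncertain curve $\U$ and a precise curve $\sigma$, we can compute in polynomial time an indecisive curve $\U'$ with $U_i'\subseteq U_i$ for all $i$ and $\dmax(\U',\sigma)\ge\dmax(\U,\sigma)/2$.
\end{lemma}
\begin{proof}
Let $\opt=\dmax(\U,\sigma)$ and $\eps=1/(28m^2)$, where $m$ is the number of vertices of $\sigma$. We keep the finite regions. In a disk of radius $r>0$ (with $d\ge2$), we take $O(\eps^{-d})$ rational points such that every point of the disk is within distance $\eps r$ of one of them. On a segment $ab$ with $a\ne b$, we take the points
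\[a+t\eps2^{-j}(b-a)\quad\text{and}\quad b+t\eps2^{-j}(a-b)\qquad\text{for integers }0\le t\le1/\eps\text{ and }0\le j\le J\,,\]
with $J\ge0$ chosen below. Every point of $U_i$ is then within distance $\eps\diam(U_i)$ of $U_i'$. It suffices to round any realisation of $\U$ to an $(\opt/2)$-close realisation of $\U'$.

For the discrete distance, take $J=0$. A convex region is covered by $m$ balls of radius $\opt$, so its diameter is at most $2m\cdot\opt$, and rounding to nearest points suffices.

For the continuous distance, consider a segment or disk $U_i$ with $1<i<n$. Let $D$ be the largest distance from a point $z'\in U_i$ to a path $\langle p,z,q\rangle$ with $p\in U_{i-1}$, $z\in U_i$, and $q\in U_{i+1}$. For fixed $p,z,q$, the function $z'\mapsto\fr(\langle p,z,q\rangle,\langle p,z',q\rangle)$ is continuous on the connected set $U_i$ and vanishes at $z$. By Lemma~\ref{lem:canon}, its values lie in at most $m^2$ intervals of length $2\,\opt$. Hence $D\le2m^2\cdot\opt$. We claim that, for all $p,z,q$, we can move $z$ to a point of $U_i'$ so that the path changes by at most $3\eps D$ in Fr\'echet distance.

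\emph{Disks.} Let $c$ be the centre and $r$ the radius. Since $d\ge2$, some unit vector $w$ has a non-positive inner product with both $p-c$ and $q-c$. The point $c+rw$ is at distance $r$ from $\langle p,c,q\rangle$. So $r\le D$, and the claim follows.

\emph{Segments.} We first show that if $z+w$ and $z-w$ lie in $U_i$ and $0\le\lambda\le1$, then
\begin{equation}\label{eq:slide}
\fr(\langle p,z,q\rangle,\langle p,z+\lambda w,q\rangle)\le3\lambda D\,.
\end{equation}
This is clear if $\lVert w\rVert\le D$. Otherwise translate so that $z=0$. The path $\langle p,0,q\rangle$ has points $q'$ and $p'$ within distance $D$ of $w$ and $-w$, respectively. Their inner products with $w$ have opposite signs, so they lie on different edges. By symmetry, assume that $q'$ lies on the edge to $q$ and that $p=\mu p'$ with $\mu\ge1$. The point $y=\lambda q'$ lies on the edge to $q$, and $\lVert y-\lambda w\rVert\le\lambda D$. The point
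\[x=\frac{\lambda p+\mu y}{\lambda+\mu}=\frac{\lambda\mu}{\lambda+\mu}(p'+q')\]
lies on the segment $py$, and $\lVert x\rVert\le2\lambda D$. Therefore
\[\langle p,0,q\rangle\sim_0\langle p,0,y,q\rangle\sim_{2\lambda D}\langle p,x,y,q\rangle\sim_0\langle p,y,q\rangle\sim_{\lambda D}\langle p,\lambda w,q\rangle\,,\]
which proves \eqref{eq:slide}.

Next we choose $J$. The \emph{generators} of a region are all its points if it is finite, its endpoints if it is a segment, and three non-collinear rational points of it if it is a disk. Let $c$ be the midpoint of $U_i=ab$. Let $\eta\le D$ be the largest distance from $a$ or $b$ to a path $\langle p,c,q\rangle$, over generators $p$ of $U_{i-1}$ and $q$ of $U_{i+1}$.

If $\eta=0$, then the generators of $U_{i-1}$ and those of $U_{i+1}$ lie on the two opposite rays that extend $ab$, and hence so do these regions. Every path $\langle p,z,q\rangle$ then traverses the segment $pq$, so moving $z$ costs nothing, and we take $J=0$.

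If $\eta>0$, let $J\ge0$ be minimal with $2^{-J}\lVert b-a\rVert\le\eta$. The number $\eta^2$ is rational with polynomially many bits, so $J$ is polynomially bounded. By symmetry, let $z=a+\xi(b-a)$ with $\xi\le1/2$. If $\xi\le2^{-J}$, then a point of $U_i'$ is within distance $\eps\eta\le\eps D$ of $z$. Otherwise $2^{-j-1}<\xi\le2^{-j}$ for some $j<J$, and a point of $U_i'$ is within distance $\eps\lVert z-a\rVert$ of $z$. Then \eqref{eq:slide} applies with $w=\pm(z-a)$ and $\lambda\le\eps$. This proves the claim.

Now round all inner vertices with even index. Their paths share no edge, so the curve changes by at most $6\eps m^2\cdot\opt$. Then do the same for the odd indices. Finally, round the two end vertices, whose regions have diameter at most $2\,\opt$. The total change is at most $14\eps m^2\cdot\opt=\opt/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\U$ and $\V$ be uncertain curves in $\R^d$ with at most $n$ vertices, whose regions are finite sets, line segments, or disks. For the discrete and the continuous Fr\'echet distance and every integer $K\ge2$, we can find in time $4^{K^2}N^{O(1)}$ realisations whose distance is within a factor of $O(1+\log_Kn)$ of $\dmax(\U,\V)$. In particular, there are
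\begin{enumerate}
\item an $O(\log n/\log\log n)$-approximation that runs in polynomial time, and
\item for every $\alpha\ge1$, an $O(\alpha)$-approximation that runs in time $2^{O(n^{2/\alpha})}N^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix arbitrary realisations $\pi_0\Subset\U$ and $\sigma_0\Subset\V$. By the triangle inequality,
\[\dmax(\U,\V)\le\dmax(\U,\sigma_0)+\ds(\sigma_0,\pi_0)+\dmax(\pi_0,\V)\le3\max\bigl(\dmax(\U,\sigma_0),\dmax(\pi_0,\V)\bigr)\,.\]
Apply Lemmas~\ref{lem:grid} and~\ref{lem:opt} to $(\U,\sigma_0)$ and to $(\V,\pi_0)$, and return the better pair of realisations. The approximation factor is $24\beta=O(1+\log_Kn)$. The two special cases follow by taking $K=\max(2,\lfloor\sqrt{\log n}\rfloor)$ and $K=\lceil n^{1/\alpha}\rceil$.
\end{proof}

By Theorem~\ref{thm:eth}, and assuming ETH, the factor in the first statement is optimal up to a constant, and so is the exponent $2/\alpha$ in the second. The second statement also shows that Theorem~\ref{thm:np} is best possible. Any factor that tends to infinity with $n$ can be achieved in time $2^{N^{o(1)}}$, so no such factor is NP-hard unless ETH fails.

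\end{document}
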